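\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[On the Sun--Tauraso congruences]
{A short proof of the Sun--Tauraso congruences for binomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B65; Secondary 05A10, 11A07}

\begin{abstract}
Let $q$ be a power of a prime $p$. Sun and Tauraso evaluated
$\sum_{k=0}^{q-1}\binom{2k}{k+d}$ modulo $p^2$ for $0\le d\le q$, and showed
that a suitably normalized error term is invariant modulo $p^3$ under
$d\mapsto q-d$. We write this error term, modulo $p^3$, in a form from which
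both statements can be read off. The proof covers all primes and all
exponents, and uses neither Wolstenholme's theorem nor Lehmer's congruences.
We also obtain their congruence for $\sum_{k=0}^{q-1}\binom{qm+2k}{qn+k+d}$,
and hence that for sums of Catalan numbers, from one application of the
trinomial theorem.
\end{abstract}

\maketitle

\section{Introduction}

The Catalan numbers
\[
C_n=\frac1{n+1}\binom{2n}n=\binom{2n}n-\binom{2n}{n+1}\qquad(n=0,1,2,\ldots)
\]
are differences of neighbouring binomial coefficients, so their partial sums
are governed by those of $\binom{2k}{k+d}$. In 2006 H. Pan and Z. W. Sun
\cite{PS06} found $\sum_{k=0}^{p-1}\binom{2k}{k+d}$ modulo a prime $p$.
Z. W. Sun and R. Tauraso \cite{ST11} then passed to prime powers and to the
moduli $p^2$ and $p^3$. The purpose of this note is to give short,
self-contained proofs of their two theorems.

Throughout, $p$ is a prime, $a$ is a positive integer, and $q=p^a$.
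Congruences are taken in the ring of rational numbers whose denominators are
prime to $p$. We write $\chi(j)$ for the Legendre symbol $(\frac j3)$. The
bracket $[A]$ is $1$ or $0$ according as the statement $A$ is true or false,
and $[x^e]f$ is the coefficient of $x^e$ in $f$. Put
\[
T_e=\sum_{k=0}^{q-1}\binom{2k}{k+e}\quad(e\in\Z),\qquad
S_d=\sum_{0<k<d}\frac{(-1)^{k-1}}k\,\chi(d-k)\quad(d\ge0).
\]

The main result of \cite{ST11} reads as follows.

\begin{theorem}[Sun and Tauraso]\label{T1}
For $d\in\{0,\ldots,q\}$ let
\begin{equation}\label{F}
F(d)=\frac{T_d-\chi(q-d)}2+(-1)^pqS_d-p[p=3]\chi(d).
\end{equation}
Then
\begin{equation}\label{F2}
F(d)\equiv p\,[p=2\ \&\ 3\nmid(-1)^a+d]\pmod{p^2}
\end{equation}
and
\begin{equation}\label{F3}
F(q-d)\equiv F(d)\pmod{p^3}.
\end{equation}
\end{theorem}

The proof in \cite{ST11} proceeds by induction along a three-term recurrence
in $d$. Its initial values modulo $p^3$ require Wolstenholme's theorem, two
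reductions to the case $a=1$, and three congruences of E. Lehmer for harmonic
sums modulo $p^2$. None of these is needed here. With
\[
B_d=\sum_{0<k<d}\binom qk\chi(d-k),\qquad E_d=B_d-qS_d\qquad(0\le d\le q),
\]
we shall show directly that
\begin{equation}\label{key}
F(d)\equiv E_d+E_{q-d}+[p=2](B_d+B_{q-d})\pmod{p^3}.
\end{equation}
The right-hand side is visibly symmetric, and each $E_d$ is divisible by
$p^2$ term by term.

\begin{remark}
The closest later work is the following. Sun and Tauraso \cite{ST10} expressed
$T_d$ through the numbers $\binom{2q}k$. Sun \cite[Lemma 2.2]{S10} combined
their identity with a comparison of $\binom{2q}k$ and $\binom qk$ modulo
$p^2$. Pan and Sun \cite[Section 4]{PS14} refined the comparison to the modulus
$p^3$ in order to evaluate $\sum_{k<q}(-1)^k\binom{2k}k$. We use both the
identity and the refined comparison, and we reprove them in Section 2. Our
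contribution is to join them to an exact reflection formula for $B_d$, which
gives \eqref{key} for every $d$ with no harmonic sum to evaluate.

For $d=0$ and $a=1$, see also Liu \cite{L} and Grinberg \cite{G} for related
results modulo $p^2$, and Mattarei and Tauraso \cite{MT} for an evaluation
modulo $p^3$ by finite polylogarithms. We know of no earlier proof of
\eqref{F3} for all $d$, or of the next theorem in full, other than those in
\cite{ST11}.
\end{remark}

The second theorem of \cite{ST11} concerns shifted sums.

\begin{theorem}[Sun and Tauraso]\label{T2}
For integers $m\ge n\ge0$ and $d\in\{0,\ldots,q\}$, we have
\begin{equation}\label{block}
\begin{aligned}
&\frac{n+1}{\binom mn}\sum_{k=0}^{q-1}\binom{qm+2k}{qn+k+d}
 -(n+1)\chi(q-d)-(m-n)\chi(d)\\
&\quad\equiv\bigl((m-n)^2+(m+1)(n+2)\bigr)qS_d
 -[p=3]\,p(n+1)(m+n+1)\chi(d)\\
&\qquad+[p=2\ \&\ 3\nmid d-(-1)^a]\,pm(n+1)\pmod{p^2}.
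\end{aligned}
\end{equation}
\end{theorem}

\begin{corollary}[Sun and Tauraso]\label{C1}
For every integer $n\ge0$,
\[
\frac1{C_n}\sum_{k=0}^{q-1}C_{qn+k}\equiv1-3(n+1)\chi(q-1)\pmod{p^2}.
\]
\end{corollary}

\begin{remark}
The factor $\binom mn$ in \eqref{block} may be divisible by a high power of
$p$. In \cite{ST11} this is dealt with by separate estimates for the quotients
$\binom{qm}{qn+j}/\binom mn$. We cancel $\binom mn$ in an exact identity before
taking any congruence.
\end{remark}

Section 2 contains three short lemmas, from which Theorem \ref{T1} is deduced
in Section 3. Section 4 treats Theorem \ref{T2} and Corollary \ref{C1}.

\section{Some lemmas}

The function $\chi$ is odd and has period $3$, and
\begin{equation}\label{chi}
\chi(j-h)+\chi(j)+\chi(j+h)=3[3\mid h]\chi(j)\qquad(j,h\in\Z).
\end{equation}
In this section $d\in\{0,\ldots,q\}$, and
\[
A_d=\sum_{0<k<d}\binom{2q}k\chi(d-k).
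\]

\begin{lemma}\label{L1}
We have $T_{q-d}=\chi(d)+A_d$.
\end{lemma}

\begin{proof}
Clearly $T_{-e}=T_e$, and $T_e=0$ for $|e|\ge q$. Since
$x/(1+x+x^2)=\sum_{j>0}\chi(j)x^j$, summing a geometric progression gives
\[
G(x):=\sum_{e\in\Z}T_ex^e=\sum_{k=0}^{q-1}\frac{(1+x)^{2k}}{x^k}
=\left(\frac{(1+x)^{2q}}{x^q}-1\right)\sum_{j>0}\chi(j)x^j.
\]
Compare the coefficients of $x^{d-q}$. The term $-1$ contributes nothing,
because $d-q\le0$.
\end{proof}

\begin{lemma}\label{L2}
For $r\in\Z$ put $\eps(r)=\sum_{0<k<q}\binom qk\chi(k-r)$. Then
\begin{equation}\label{eps}
\eps(r)=3[p=3]\chi(r)-2[p=2]\chi(q+r)
\end{equation}
and
\begin{equation}\label{refl}
B_{q-d}=B_d+\eps(d).
\end{equation}
\end{lemma}

\begin{proof}
Iterating $\chi(j)+\chi(j+1)=-\chi(j-1)$ gives
$\sum_{k=0}^q\binom qk\chi(j+k)=(-1)^q\chi(j-q)$. Take $j=-r$ and remove the
terms $k=0$ and $k=q$. This leaves
\[
\eps(r)=\chi(r-q)+\chi(r)-(-1)^q\chi(r+q),
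\]
which is \eqref{eps} by \eqref{chi} with $h=q$.

In the sum defining $\eps(d)$, the terms with $k\le d$ add up to $-B_d$. Those
with $k>d$ add up to $B_{q-d}$, as one sees on replacing $k$ by $q-k$. This
proves \eqref{refl}.
\end{proof}

\begin{lemma}\label{L3}
We have
\[
qS_d\equiv0\pmod p,\qquad E_d\equiv0\pmod{p^2},\qquad
\tfrac12A_d\equiv B_d+E_d\pmod{p^3}.
\]
\end{lemma}

\begin{proof}
Note that $q/j\equiv0\pmod p$ for $0<j<q$. Let $0<k<q$, and put
$u=(-1)^{k-1}q/k$ and $v=\sum_{0<j<k}q/j$. For $t=1,2$,
\[
\frac1t\binom{tq}k=u\prod_{0<j<k}\Bigl(1-\frac{tq}j\Bigr)
\equiv u-tuv\pmod{p^3}.
\]
Hence
\[
u\equiv0\pmod p,\qquad\binom qk\equiv u\pmod{p^2},\qquad
\frac12\binom{2q}k\equiv2\binom qk-u\pmod{p^3}.
\]
Multiply by $\chi(d-k)$ and sum over $0<k<d$.
\end{proof}

\begin{remark}
Lemma \ref{L1} is a case of \cite[(2.1)]{ST10}, proved there by induction.
Summing a geometric progression of Laurent polynomials is the method of Chen,
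Hou and Zeilberger \cite{CHZ} and of Apagodu and Zeilberger \cite{AZ}; Apagodu
\cite{A} applied it to such sums modulo $p$. Formula \eqref{eps} is a case of
\cite[Lemma 2.3]{ST11}. The splitting behind \eqref{refl} occurs in
\cite[Section 4]{ST11}, where it is used only modulo $p^2$. For odd $p$, the
congruence for $\binom{2q}k$ above is in \cite[Section 4]{PS14}.
\end{remark}

\section{Proof of Theorem \ref{T1}}

Apply Lemmas \ref{L1} and \ref{L3} with $q-d$ in place of $d$, and then use
\eqref{refl} and $B_d=qS_d+E_d$. We obtain
\[
\frac{T_d-\chi(q-d)}2=\frac{A_{q-d}}2\equiv B_{q-d}+E_{q-d}
=qS_d+\eps(d)+E_d+E_{q-d}\pmod{p^3}.
\]
For odd $p$, \eqref{eps} shows that $qS_d+\eps(d)$ cancels the last two terms
of \eqref{F}. Therefore, for every $p$,
\begin{equation}\label{main}
F(d)\equiv E_d+E_{q-d}+[p=2]\bigl(2qS_d+\eps(d)\bigr)\pmod{p^3}.
\end{equation}

By Lemma \ref{L3}, both $E_d$ and $E_{q-d}$ vanish modulo $p^2$. If $p=2$, then
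\[
2qS_d+\eps(d)\equiv-2\chi(2^a+d)\equiv2\,[3\nmid(-1)^a+d]\pmod4.
\]
So \eqref{main} gives \eqref{F2}.

If $p=2$, then Lemma \ref{L3} and \eqref{refl} also give
\[
2qS_d+\eps(d)\equiv2B_d+\eps(d)=B_d+B_{q-d}\pmod8.
\]
So \eqref{main} is equivalent to \eqref{key}, whose right-hand side is unchanged by
$d\mapsto q-d$. This proves \eqref{F3}.\qed

\section{Proofs of Theorem \ref{T2} and Corollary \ref{C1}}

As in the familiar generating-function proof of
$\binom{pm}{pn}\equiv\binom mn\pmod{p^2}$, we write
\[
(1+x)^q=1+x^q+P(x),\qquad P(x)=\sum_{0<k<q}\binom qkx^k\in p\Z[x].
\]
With $G$ as in the proof of Lemma \ref{L1}, let
\[
U_e=[x^e]PG=\sum_{0<k<q}\binom qkT_{e-k}\qquad(e\in\Z).
\]

\begin{lemma}\label{L4}
For $d\in\{0,\ldots,q\}$, the following congruences hold modulo $p^2$:
\begin{gather*}
T_{d-q}\equiv\chi(d)+2B_d,\qquad T_d\equiv\chi(q-d)+2B_d+2\eps(d),\\
U_{d-q}\equiv B_d,\qquad U_d\equiv B_d+\eps(-d),\qquad
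U_{d+q}\equiv B_d+\eps(d).
\end{gather*}
\end{lemma}

\begin{proof}
The first congruence follows from Lemmas \ref{L1} and \ref{L3}, and the second
follows from the first by \eqref{refl}. In particular
$T_e\equiv\chi(q-|e|)\pmod p$ for $|e|\le q$, while $T_e=0$ for $|e|\ge q$.
As $p\mid\binom qk$ for $0<k<q$, this determines $U_e$ modulo $p^2$.

First, $U_{d-q}\equiv\sum_{0<k<d}\binom qk\chi(d-k)=B_d$. Next, the
substitution $k\mapsto q-k$ shows that $U_e=U_{q-e}$, so
$U_{d+q}=U_{(q-d)-q}\equiv B_{q-d}=B_d+\eps(d)$. Finally,
\[
\chi(q-|j|)\equiv[j>0]\chi(j)+\chi(q+j)\pmod p.
\]
This is trivial for $j\le0$, and follows from \eqref{chi} with $h=q$ for
$j>0$. Taking $j=d-k$, we get
\[
U_d\equiv B_d+\sum_{0<k<q}\binom qk\chi(q+d-k)=B_d+\eps(-d)\pmod{p^2}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $M=m-n$ and $N=n+1$. The first term on the left of \eqref{block} is
\[
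W=\frac{M!\,N!}{m!}\,[x^{qn+d}]\,(1+x^q+P)^mG.
\]
Since $M+N=m+1$, the trinomial theorem expresses $(1+x^q+P)^m$ as the sum of
the terms
\[
\frac{m!}{(N-r)!\,(M-s)!\,(r+s-1)!}\,x^{q(N-r)}P^{r+s-1}
\]
over all integers $r\le N$ and $s\le M$ with $r+s\ge1$. Every exponent
occurring in $P^{r+s-1}G$ lies strictly between $-q$ and $(r+s)q$. Hence the
coefficient of $x^{d+(r-1)q}$ in it vanishes if $r<0$ or $s<0$, and so
\begin{equation}\label{tri}
W=\sum_{\substack{r,s\ge0\\r+s\ge1}}\binom Nr\binom Ms
\frac{r!\,s!}{(r+s-1)!}\,[x^{d+(r-1)q}]\,P^{r+s-1}G.
\end{equation}

A term of \eqref{tri} with $i=r+s-1\ge2$ is an integer multiple of
$r!\,s!\,p^i/i!$. We claim that this number vanishes modulo $p^2$. Recall that
$\ord_p(i!)=\sum_{l\ge1}\lfloor i/p^l\rfloor<i/(p-1)$. For odd $p$ this gives
$\ord_p(p^i/i!)>i/2\ge1$. For $p=2$ it gives $\ord_2(2^i/i!)\ge1$, and
$r!\,s!$ is even because $r+s\ge3$. The claim follows.

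Only the five terms with $r+s\le2$ remain:
\[
W\equiv NT_d+MT_{d-q}+N(N-1)U_{d+q}+MNU_d+M(M-1)U_{d-q}\pmod{p^2}.
\]
By Lemma \ref{L4} and $B_d\equiv qS_d\pmod{p^2}$, the left-hand side of
\eqref{block} is therefore congruent modulo $p^2$ to
\[
\bigl(M^2+(M+N)(N+1)\bigr)qS_d+R,\qquad
R=N(N+1)\eps(d)+MN\eps(-d).
\]
The coefficient of $qS_d$ equals $(m-n)^2+(m+1)(n+2)$, and $R$ is given by
\eqref{eps}. For $p>3$ we have $R=0$. For $p=3$,
\[
R=3N(N+1-M)\chi(d)\equiv-3(n+1)(m+n+1)\chi(d)\pmod9.
\]
For $p=2$, as $N(N+1)$ is even and $MN\equiv m(n+1)\pmod2$,
\[
R\equiv-2MN\chi(2^a-d)\equiv2m(n+1)\,[3\nmid d-(-1)^a]\pmod4.
\]
This establishes \eqref{block}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Take $m=2n$ in \eqref{block}. Then $(n+1)/\binom mn=1/C_n$, and the term for
$p=2$ is divisible by $4$. Subtracting the case $d=1$ from the case $d=0$, and
using $S_0=S_1=0$, we find that
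\[
\frac1{C_n}\sum_{k=0}^{q-1}C_{qn+k}
\equiv(n+1)\bigl(\chi(q)-\chi(q-1)+3[p=3]\bigr)-n\pmod{p^2}.
\]
Checking the three classes of $q$ modulo $3$ shows that
$\chi(q)+3[p=3]=1-2\chi(q-1)$, and the corollary follows.
\end{proof}

\end{document}
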